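\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Trace inequalities for sums of several positive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Audenaert's trace inequality for completely monotone functions and Bernstein functions from two matrices to any number of matrices, and to larger classes of functions. For functions with a convex derivative we obtain the best bound of this form that does not depend on the number of matrices. For operator monotone functions, operator concave functions and the powers $x^q$, $0<q\le3$, we obtain the best bound for each number of matrices.
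\end{abstract}

\section{Introduction}
Completely monotone functions, Bernstein functions and their primitives form a natural setting for trace inequalities such as McCarthy's \cite{cp}, which compares $\trace(A+B)^q$ with $\trace A^q+\trace B^q$ for positive semidefinite $A$ and $B$. In this setting Audenaert \cite[Theorem 4]{aud} estimated the failure of additivity in terms of the spectral decompositions $A=\sum_k a_kA_k$ and $B=\sum_l b_lB_l$:
\begin{equation}\label{eq:aud}
\trace\big(g(A+B)-g(A)-g(B)\big)\ge
\sum_{k,l}\big(g(2\sqrt{a_kb_l})-2g(\sqrt{a_kb_l})\big)\trace A_kB_l .
\end{equation}
Here $g$ is a Bernstein function or a second primitive of one, or else $-g$ is completely monotone or a first primitive of a Bernstein function. In all four cases $g'''$ is completely monotone.

The later work that we know of also concerns two matrices. Li and Zhou \cite{lz} and Zhang \cite{zhang} proved the conjecture of \cite{aud} on powers, in which the cross term is $\trace(A^{1/2}BA^{1/2})^{q/2}$. Kumar and Meka \cite{km} extended the Golden--Thompson inequality to functions with a convex second derivative. With an easy scalar inequality, their theorem gives (\ref{eq:aud}) whenever $g'''\ge0$ and $g''''\le0$.

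In Section \ref{sec:main} we treat sums of $m$ matrices. The obvious generalisation, in which the right-hand side of (\ref{eq:aud}) is summed over all pairs, is false for $m=3$. To find the correct one, let $g(0)=0$ and write $g(2t)-2g(t)$ as $2t^2g[0,t,2t]$, where the brackets denote a divided difference. We replace the node $2t$ by $nt/(n-1)$, so that the inequality becomes stronger as $n$ decreases. Regular simplices show that $n\ge m$ is needed. We prove the inequality with $n=\infty$ if $g'''\ge0$, and with $n=m+2$ if also $g''''\le0$; the latter case covers all of Audenaert's functions that are finite at $0$. We reach the optimal value $n=m$ for a class containing the operator monotone and operator concave functions. Whether $n=m$ is possible for all $g$ with $g'''\ge0\ge g''''$ is left open when $m\ge3$.

Section \ref{sec:power} contains the resulting sharp inequalities for the power function and for the entropy. In Section \ref{sec:norm} they are used to extend the norm compression inequality of \cite{ka,aud} to any number of blocks.

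\section{Functions with a monotone second derivative}
This section introduces the classes of functions and the cross terms that appear in our inequalities. We write $x_+=\max(x,0)$, and $H=H_+-H_-$ for the Jordan decomposition of a Hermitian matrix.

\subsection{Three classes of functions}
\begin{definition}
Let $g:[0,\infty)\to\R$ be continuous.
\begin{itemize}
\item $g\in\mathsf{C}3$ if $g$ has a convex derivative on $(0,\infty)$. We then write $g''$ for the right derivative of $g'$.
\item $g\in\mathsf{C}4$ if $g$ has a non-decreasing and concave second derivative on $(0,\infty)$.
\item $g\in\mathsf{R}$ if $g$ lies in the closure, for pointwise convergence, of the convex cone generated by all real polynomials of degree at most $2$ and the functions $-1/(x+s)$, $s>0$.
\end{itemize}
\end{definition}
The first two classes are described by the signs of third and fourth divided differences, so $\mathsf{R}\subset\mathsf{C}4\subset\mathsf{C}3$. The class $\mathsf{C}4$ contains every continuous $g$ with $g'''$ completely monotone, as well as functions like $-(s-x)_+^3$. The class $\mathsf{C}3$ also contains the third and higher primitives from $0$ of Bernstein functions, for which (\ref{eq:aud}) fails in general \cite{aud}.

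The functions $x/(x+s)$, $-x^2/(x+s)$ and $x^3/(x+s)$ belong to $\mathsf{R}$. By the integral representations in \cite[Chapter V]{bhatia}, $\mathsf{R}$ therefore contains the continuous operator concave functions on $[0,\infty)$. It also contains $f(x)$ and $x^2f(x)$ for every continuous operator monotone $f$ on $[0,\infty)$.

\subsection{The cross terms}
For a given $g$, real $n>1$ and $t>0$, put
\begin{align*}
h_n(t)&=2t^2g\Big[0,t,\frac{nt}{n-1}\Big]
=\frac{2(n-1)}{n}\Big(g(0)-ng(t)+(n-1)g\Big(\frac{nt}{n-1}\Big)\Big),\\
h_\infty(t)&=2t^2g[0,t,t]=2\big(g(0)-g(t)+tg'(t)\big),
\end{align*}
and let $h_n(0)=h_\infty(0)=0$. In particular, $h_2(t)=g(2t)-2g(t)+g(0)$.

A function $g\in\mathsf{C}3$ is convex or concave near $0$. For small $t$ the number $g'(t)$ thus lies between $g[t/2,t]$ and $g[t,2t]$, and $tg'(t)\to0$ as $t\to0$. Differentiation now gives
\begin{equation}\label{eq:hint}
h_n(t)=\int_0^t2\tau\,g'\Big[\tau,\frac{n\tau}{n-1}\Big]\,d\tau,\qquad
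h_\infty(t)=\int_0^t2\tau g''(\tau)\,d\tau .
\end{equation}
Hence $h_n(t)$ is non-increasing in $n\in(1,\infty]$. It is strictly decreasing if $t>0$ and $g'$ is strictly convex.

\section{Main Results\label{sec:main}}
We begin with two scalar lemmas and two lemmas on Hermitian matrices whose diagonal blocks vanish. The trace inequality follows in Section \ref{sec:matrix}.

\subsection{Scalar inequalities}
In this subsection $0<a\le b$ and $t=\sqrt{ab}$.
\begin{lemma}\label{lem:s1}
If $g\in\mathsf{C}3$, then
\begin{align}
g(a+b)-g(a)-g(b)+g(0)&\ge h_2(t),\label{eq:s1}\\
h_\infty(a)+a\big(g'(b)-g'(a)\big)&\ge h_\infty(t).\label{eq:s2}
\end{align}
\end{lemma}
\textit{Proof.}
Both are equalities at $b=a$. The derivatives of the two sides with respect to $b$ are $ag'[b,a+b]$ and $ag'[t,2t]$ in (\ref{eq:s1}). In (\ref{eq:s2}) they are $ag''(b)$ and $ag''(t)$. Since $b\ge t$ and $a+b\ge2t$, convexity of $g'$ gives the result.
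\qed

For finite $n$, the analogue of (\ref{eq:s2}) holds after a shift of the index.
\begin{lemma}\label{lem:s2}
If $g\in\mathsf{C}4$ and $n\ge4$, then
$$h_n(a)+a\big(g'(b)-g'(a)\big)\ge h_{n+1}(t).$$
\end{lemma}
\textit{Proof.}
By (\ref{eq:hint}), each side is the integral of $g''$ against a non-negative weight of mass $ab$ on some interval $(0,L]$. On this interval $g''(x)=g''(L)-\int_{(0,L]}(s-x)_+\,\mu(ds)$ for a positive measure $\mu$. By Tonelli's theorem we may therefore take $g(x)=-(s-x)_+^3$.

For this function $h_{n+1}$ is non-increasing. If $b>s$, replacing $b$ by $\max(a,s)$ leaves the left-hand side unchanged and does not decrease the right-hand side. The case $b=a$ is the inequality $h_n\ge h_{n+1}$, so we may assume $b\le s$.

Up to a quadratic polynomial, $g(x)$ equals $x^3-(x-s)_+^3$. With $\xi=na-(n-1)s$ and $y=(n+1)t-ns$, the claim becomes
\begin{equation}\label{eq:cubic}
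\Big(\frac12+\frac1{n-1}\Big)a^3+\frac32ab^2-\Big(2+\frac1n\Big)t^3
\ge\frac{\xi_+^3}{n(n-1)}-\frac{y_+^3}{n(n+1)} .
\end{equation}
By homogeneity let $t=1$. Put $\eta=1/n$ and $w=n^2a-(n^2-1)$. Then $y\le1$, $w\le1$ and $\xi=(1-\eta)y+\eta w$.

Suppose first that $w\le0$. Then $\xi_+\le(1-\eta)y_+$, and the right-hand side of (\ref{eq:cubic}) is non-positive because $(n-1)^2(n+1)\le n^3$. The left-hand side is non-negative, by the arithmetic-geometric mean inequality:
$$\frac12\Big(\frac{n+1}{n-1}a^3+3ab^2\Big)\ge2\Big(\frac{n+1}{n-1}\Big)^{1/4}\ge2e^{\eta/2}\ge2+\eta .$$

Now let $w>0$, and multiply (\ref{eq:cubic}) by $n$. As $a^3+3ab^2\ge4$, the left-hand side is at least $a^3/(1-\eta)-1$. As $\xi_+^3\le(1-\eta)y_+^3+\eta w^3$, the right-hand side is at most $\eta^2+\eta^2w^3/(1-\eta)$. Moreover,
$$a^3=(1-\eta^2+\eta^2w)^3\ge(1-\eta^2)^3+\eta^2w^3 .$$
It remains to note that $(1+\eta)(1-\eta^2)^2\ge(1+\eta)(1-2\eta^2)\ge1+\eta^2$ for $\eta\le1/4$.
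\qed

\subsection{Matrices with vanishing diagonal blocks}
From now on $m\ge2$ is an integer, and
$$\eps=\frac1{m-1},\qquad\kappa=1+\eps=m\eps .$$
We call a Hermitian matrix $H$ \textit{$m$-partite} if its indices can be divided into $m$ classes, possibly empty, such that $H_{uv}=0$ whenever $u$ and $v$ are in the same class.

The case $\Psi(x)=x^2$ of the next lemma is due to Ando and Lin \cite{al}. Other powers have been treated, for graphs, by Elphick, Tang and Zhang \cite{etz}.
\begin{lemma}\label{lem:part}
Let $H$ be $m$-partite, and let $\Psi:[0,\infty)\to[0,\infty)$ be convex with $\Psi(0)=0$. Then
$$\trace\Psi(H_+)\ge(m-1)\trace\Psi(\eps H_-).$$
\end{lemma}
\textit{Proof.}
Let $U$ be the diagonal unitary that equals $e^{2\pi ij/m}$ on the $j$th class. Then $\sum_{j=1}^mU^jHU^{-j}=0$. Since $Z=H_++\eps H_-$ equals $H+m\eps H_-$, we have
$$\frac1m\sum_{j=1}^mU^jZU^{-j}=\sum_{j=1}^mU^j(\eps H_-)U^{-j}.$$
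Apply $\trace\Psi$ to both sides. By convexity, the left gives at most $\trace\Psi(Z)=\trace\Psi(H_+)+\trace\Psi(\eps H_-)$. Rotfel'd's inequality \cite{rot} states that $\trace\Psi$ is superadditive on positive semidefinite matrices, so the right gives at least $m\trace\Psi(\eps H_-)$.
\qed

\begin{lemma}\label{lem:weight}
Let $H$ be $m$-partite and let $C$ be diagonal with entries $c_u\ge0$. Then
$$m\trace CH_+^2\ge\sum_{u,v}\sqrt{c_uc_v}\,|H_{uv}|^2 .$$
\end{lemma}
\textit{Proof.}
The right-hand side is $\trace K^2$ for the $m$-partite matrix $K=C^{1/4}HC^{1/4}$. Lemma \ref{lem:part} with $\Psi(x)=x^2$ gives $\trace K^2\le m\trace K_+^2$. Since $K\le C^{1/4}H_+C^{1/4}$, monotonicity of eigenvalues yields
$$\trace K_+^2\le\sum_{u,v}\sqrt{c_uc_v}\,|(H_+)_{uv}|^2\le\trace CH_+^2 .$$
\qed

\subsection{A trace inequality for $m$ matrices\label{sec:matrix}}
For two matrices, and only there, we use the following result \cite[Section 3]{km}.
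\begin{theorem}[Kumar--Meka]\label{th:km}
Let $g$ be continuous on $[0,\infty)$ with a concave second derivative on $(0,\infty)$. For $A,B\ge0$ with spectral decompositions as in (\ref{eq:aud}),
$$\trace g(A+B)\ge\sum_{k,l}g(a_k+b_l)\trace A_kB_l .$$
\end{theorem}

Let $A_1,\ldots,A_m$ be positive semidefinite matrices of the same size. Write $A_i=\sum_ka_{ik}A_{ik}$, where $\{A_{ik}\}_k$ is a complete set of mutually orthogonal projectors, and define
$$\Delta_g=\trace\Big(g\Big(\sum_iA_i\Big)-\sum_ig(A_i)+(m-1)g(0)\id\Big).$$
Our main result is the following.
\begin{theorem}\label{th:main}
The inequality
\begin{equation}\label{eq:main}
\Delta_g\ge\sum_{i<j}\sum_{k,l}h_n\big(\sqrt{a_{ik}a_{jl}}\big)\trace A_{ik}A_{jl}
\end{equation}
holds in each of these cases:
\begin{itemize}
\item[(a)] $g\in\mathsf{C}3$ and $n=\infty$;
\item[(b)] $g\in\mathsf{C}4$ and $n=m=2$;
\item[(c)] $g\in\mathsf{C}4$ and $n=m+2$;
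\item[(d)] $g\in\mathsf{R}$ and $n=m$.
\end{itemize}
For polynomials of degree at most $2$ it is an equality, for every $n$.
\end{theorem}
In case (b) the terms $g(0)$ cancel and (\ref{eq:main}) is (\ref{eq:aud}). If both matrices are positive definite, the proof of (b) uses $g$ only on $(0,\infty)$, so functions unbounded at $0$ are covered too. Thus Theorem \ref{th:main} contains Audenaert's theorem.

We first fix some notation. A common kernel of the $A_i$ contributes nothing to either side, so we assume $\sum_iA_i>0$. For each $A_i$ choose an orthonormal basis of its range consisting of eigenvectors. List all these vectors as $e_1,e_2,\ldots$, with eigenvalues $0<d_1\le d_2\le\cdots$, and let $G$ be their Gram matrix. Then $G-\id$ is $m$-partite, and the right-hand side of (\ref{eq:main}) equals
$$\sum_{u<v}h_n\big(\sqrt{d_ud_v}\big)|G_{uv}|^2 .$$
For $\tau>0$ and $x>0$ let
\begin{gather*}
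X_\tau=\sum_u\min(d_u,\tau)\,e_ue_u^*,\qquad T_\tau=\sum_{u:\,d_u>\tau}e_ue_u^*,\\
\chi_\tau(x)=g'(x)-g'(\tau)-g''(\tau)(x-\tau).
\end{gather*}
Cases (a) and (c) rest on an exact formula, obtained by truncating all spectra at a common level. A different truncation, for two matrices, is used in \cite{km}.

\begin{lemma}\label{lem:id}
For $g\in\mathsf{C}3$,
$$\Delta_g=\sum_{u<v}\Big(h_\infty(d_u)+d_u\big(g'(d_v)-g'(d_u)\big)\Big)|G_{uv}|^2
+\int_0^\infty\trace T_\tau\chi_\tau(X_\tau)\,d\tau .$$
\end{lemma}
\textit{Proof.}
Let $F(\tau)$ be the value of $\Delta_g$ for the matrices $\min(A_i,\tau)$, whose sum is $X_\tau>0$. Then $F$ is continuous, $F(0^+)=0$, and $F(\tau)=\Delta_g$ for large $\tau$. Away from the points $d_u$,
$$F'(\tau)=\trace T_\tau\big(g'(X_\tau)-g'(\tau)\id\big)
=\trace T_\tau\chi_\tau(X_\tau)+g''(\tau)\trace T_\tau(X_\tau-\tau\id).$$
In $\trace T_\tau(X_\tau-\tau\id)$ the diagonal terms cancel. The coefficient of $|G_{uv}|^2$, $u<v$, is $2\tau$ for $\tau<d_u$, is $d_u$ for $d_u<\tau<d_v$, and is $0$ for $\tau>d_v$. Integrate over $\tau$ and use (\ref{eq:hint}).
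\qed

\noindent\textit{Proof of Theorem \ref{th:main}.}
Both sides vanish for $g(x)=1$ and $g(x)=x$, and both equal $2\sum_{i<j}\trace A_iA_j$ for $g(x)=x^2$.

Case (a) follows from Lemma \ref{lem:id} and (\ref{eq:s2}), because $\chi_\tau\ge0$. Case (b) follows from Theorem \ref{th:km} and (\ref{eq:s1}), because $\trace(g(A)+g(B))=\sum_{k,l}(g(a_k)+g(b_l))\trace A_kB_l$. For $m=2$, case (b) implies (c) and (d). We therefore assume $m\ge3$, so that $\eps\le1/2$.

\medskip
\textit{Case (c).}
We bound the integrand in Lemma \ref{lem:id} from below, for a fixed $\tau$. Put $\Phi(x)=\chi_\tau(\tau+\tau x)$ for $x>-1$. Its derivative $\phi(x)=\tau(g''(\tau+\tau x)-g''(\tau))$ is non-decreasing and concave, and $\Phi(0)=\phi(0)=0$. Hence $\Phi$ is non-negative and convex, $\Phi(x)/x$ is non-decreasing, and $\Phi(x)/x^2=\int_0^1x^{-1}\phi(\theta x)\,d\theta$ is non-increasing, for $x\ne0$.

Let $E$ be the principal submatrix of $G-\id$ on the indices with $d_u>\tau$. It is $m$-partite, $E_-\le\id$, and $\id+E$ has the same non-zero eigenvalues as $T_\tau$. Let $z_j$ be orthonormal eigenvectors of $T_\tau$ for these eigenvalues, which we write as $1+x_j$. The matrix $N=X_\tau-\tau T_\tau$ is positive semidefinite, so $\beta_j=\langle z_j,Nz_j\rangle/\tau\ge0$. Jensen's inequality gives
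\begin{equation}\label{eq:jensen}
\trace T_\tau\chi_\tau(X_\tau)\ge\sum_j(1+x_j)\Phi(x_j+\beta_j)\ge\trace\Psi(E_+),
\end{equation}
where $\Psi(x)=(1+x)\Phi(x)$.

Let $0<\delta\le1/2$ and $c_\delta=\Phi(\delta)/\delta$. For $x\ge0$, using right derivatives,
$$c_\delta\le\phi(\delta)\le\phi(x)+(\delta-x)\phi'(x)\le\phi(x)+\tfrac12(1+x)\phi'(x)=\tfrac12\Psi''(x).$$
So $\Psi(x)-c_\delta x^2$ is convex on $[0,\infty)$, and it vanishes at $0$ together with its derivative. Lemma \ref{lem:part} yields
\begin{equation}\label{eq:psi}
\trace\Psi(E_+)\ge c_\delta\trace E_+^2+\trace\big(\eps^{-1}\Psi(\eps E_-)-\eps c_\delta E_-^2\big).
\end{equation}

Take $\delta=1/m$. We claim that $\Psi(x)\ge mc_\delta x^2$ on $[0,\eps]$. For $x\le\delta$ this holds because $\Phi(x)/x^2\ge\Phi(\delta)/\delta^2=mc_\delta$. For $\delta\le x\le\eps$ it holds because $\Phi(x)/x\ge c_\delta$ and $(1+x)/x\ge m$. Since $(m-1)\eps=1$, (\ref{eq:jensen}) and (\ref{eq:psi}) give
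$$\trace T_\tau\chi_\tau(X_\tau)\ge c_\delta\trace E^2=2c_\delta\sum_{u<v:\,d_u>\tau}|G_{uv}|^2 .$$
By (\ref{eq:hint}), $2c_\delta=h_{m+1}'(\tau)-h_\infty'(\tau)$. Lemma \ref{lem:id} therefore shows that
$$\Delta_g\ge\sum_{u<v}\Big(h_{m+1}(d_u)+d_u\big(g'(d_v)-g'(d_u)\big)\Big)|G_{uv}|^2 ,$$
and Lemma \ref{lem:s2} with $n=m+1$ completes this case.

\medskip
\textit{Case (d).}
The inequality is linear in $g$ and involves finitely many values of $g$. After a rescaling of the matrices, it is thus enough to take $g(x)=-1/(1+x)$.

Let $D$ and $P$ be diagonal with entries $d_u$ and $p_u=d_u/(1+d_u)$, and now put $E=P^{1/2}(G-\id)P^{1/2}$. This matrix is $m$-partite and $E\ge-P$. The matrix $M=D^{1/2}GD^{1/2}$ has the same non-zero eigenvalues as $\sum_iA_i$, and $\id+M=(\id+D)^{1/2}(\id+E)(\id+D)^{1/2}$. As $E$ has zero diagonal,
$$-\Delta_g=\trace(\id+M)^{-1}-\trace(\id+D)^{-1}=\trace(\id-P)E^2(\id+E)^{-1}.$$
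With $t_{uv}=\sqrt{d_ud_v}$, we have to prove
\begin{equation}\label{eq:goal}
-\Delta_g\le\sum_{u,v}|E_{uv}|^2\,\frac{(1+d_u)(1+d_v)}{(1+t_{uv})(1+\kappa t_{uv})}.
\end{equation}
For $x\ge0$ and $0\le p\le1$ define
\begin{gather*}
\psi(x)=\int_0^x\frac{(1-y/\eps)_+}{(1+y)^2}\,dy,\\
\omega_+(p)=\frac{1-p}{1+\eps p}+\psi(\eps p),\qquad\omega_-(p)=1-\eps\psi(\eps p).
\end{gather*}

We start with the positive part of $E$. The function $x\mapsto(1-p)/(1+x)+\psi(x)$ increases up to $x=\eps p$ and does not increase afterwards, so its maximum is $\omega_+(p)$. Expanding in eigenbases of $P$ and $E_+$ gives
\begin{equation}\label{eq:pos}
\trace(\id-P)E_+^2(\id+E_+)^{-1}\le\trace\omega_+(P)E_+^2-\trace E_+^2\psi(E_+).
\end{equation}
The continuously differentiable function $x^2\psi(x)$ is convex. This is clear for $x\ge\eps$. For $r=x/\eps<1$ we have
$$(1+x)^2\psi\ge x(1-r/2),\quad(1+x)^2\psi'=1-r,\quad(1+x)^2x\psi''\ge-r-2(1-r),$$
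whence $(1+x)^2(x^2\psi)''\ge4x(1-r)\ge0$. By Lemma \ref{lem:part},
\begin{equation}\label{eq:transfer}
\trace E_+^2\psi(E_+)\ge\eps\trace E_-^2\psi(\eps E_-).
\end{equation}

Next, let $z$ be a unit eigenvector of $E$ with eigenvalue $-y<0$, and put $\bar p=\langle z,Pz\rangle$. Then $y\le\bar p<1$. The derivative $\omega_-'(p)=-\eps^2(1-p)/(1+\eps p)^2$ is increasing and at least $-1$. Therefore
$$\frac{1-\bar p}{1-y}-\eps\psi(\eps y)\le\omega_-(y)-(\bar p-y)\le\omega_-(\bar p)\le\langle z,\omega_-(P)z\rangle .$$
Multiply by $y^2$ and sum over an eigenbasis of the range of $E_-$. Together with (\ref{eq:pos}) and (\ref{eq:transfer}), this gives
$$-\Delta_g\le\trace\omega_+(P)E_+^2+\trace\omega_-(P)E_-^2=\trace\omega_-(P)E^2-\trace c(P)E_+^2,$$
where $c=\omega_--\omega_+$. Direct calculation shows that
$$c(0)=0,\qquad c'(p)=\frac{\kappa(1-\eps+\eps p)}{(1+\eps p)^2},\qquad
\omega_-(p)-\frac{c(p)}m=\frac1{1+\eps p}.$$
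In particular $c\ge0$, and Lemma \ref{lem:weight} yields $-\Delta_g\le\sum_{u,v}|E_{uv}|^2W_{uv}$ with
$$W_{uv}=\frac12\Big(\frac1{1+\eps p_u}+\frac1{1+\eps p_v}\Big)
+\frac1{2m}\Big(\sqrt{c(p_u)}-\sqrt{c(p_v)}\Big)^2 .$$

It remains to estimate $W_{uv}$. Write $a=d_u$, $b=d_v$, $t=\sqrt{ab}$ and $\sigma=(\sqrt a-\sqrt b)^2$. The first term of $W_{uv}$ equals
$$\frac1\kappa+\frac1m\cdot\frac{1+\kappa t+\kappa\sigma/2}{(1+\kappa t)^2+\kappa\sigma}
\le\frac{1+t}{1+\kappa t}+\frac{\eps\sigma}{2(1+\kappa t)^2}.$$
Because $\eps\le1/2$, the function $c'$ is non-increasing, with $c'(0)=1-\eps^2$. Thus $pc'(p)^2\le c(p)$, which says that $\sqrt{c(p)}$ is a $1$-Lipschitz function of $\sqrt p$. Hence
$$\Big(\sqrt{c(p_u)}-\sqrt{c(p_v)}\Big)^2\le
\frac{(\sqrt{a+t^2}-\sqrt{b+t^2})^2}{(1+a)(1+b)}\le\frac{\sigma}{(1+t)^2}.$$
Using $1+t\le1+\kappa t\le\kappa(1+t)$, we obtain
$$W_{uv}\le\frac{(1+t)^2+\eps\sigma}{(1+t)(1+\kappa t)}.$$
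As $(1+a)(1+b)=(1+t)^2+\sigma$, this proves (\ref{eq:goal}).
\qed

\subsection{Optimality}
\begin{proposition}\label{prop:simplex}
For every $m\ge2$ and $t>0$ there are matrices $A_1,\ldots,A_m$ for which the two sides of (\ref{eq:main}) are $\kappa h_m(t)/2$ and $\kappa h_n(t)/2$.
\end{proposition}
\textit{Proof.}
Let the unit vectors $e_1,\ldots,e_m\in\R^{m-1}$ be the vertices of a regular simplex, so that $\langle e_i,e_j\rangle=-\eps$ for $i\ne j$ and $\sum_ie_ie_i^*=\kappa\id$. For $A_i=te_ie_i^*$ we get $\Delta_g=g(0)-mg(t)+(m-1)g(\kappa t)$. The right-hand side is $\binom m2\eps^2h_n(t)$.
\qed

In cases (b) and (d), therefore, the function $h_m$ cannot be increased at any point $t>0$. Letting $m\to\infty$, we see that $h_\infty$ is the largest function that can serve in (a) for all $m$. If $g'$ is strictly convex, then (\ref{eq:main}) fails for every $n<m$. For such $g$ in $\mathsf{C}4$ the least admissible $n$ lies in $[m,m+2]$.

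The class in (b) is the largest possible one that is closed under translation.
\begin{proposition}
Let $g$ be continuous on $[0,\infty)$. Then (\ref{eq:aud}) holds for all $2\times2$ matrices $A,B\ge0$ and all translates $g(s+\cdot)$, $s\ge0$, if and only if $g\in\mathsf{C}4$.
\end{proposition}
\textit{Proof.}
Sufficiency is case (b). For necessity, first let $g$ be smooth. Take rank one projectors $P$, $Q$ with $\trace PQ=1/2$, and consider the left-hand side minus the right-hand side of (\ref{eq:aud}) for $g(s+\cdot)$. It equals $2g'''(s)\lambda^3+O(\lambda^4)$ for $(A,B)=(\lambda P,4\lambda P)$, and $-g''''(s)\lambda^4/48+O(\lambda^5)$ for $(A,B)=(\lambda P,\lambda Q)$. So $g'''\ge0\ge g''''$. A general $g$ is a locally uniform limit of smooth averages of its translates. It thus satisfies the same inequalities as a distribution, which means that $g\in\mathsf{C}4$.
\qed

We have not been able to close the gap in case (c).
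\begin{conjecture}
Inequality (\ref{eq:main}) holds with $n=m$ for every $g\in\mathsf{C}4$.
\end{conjecture}
In support of this, we prove for the whole class a variant that is attained by the regular simplices. It gives the conjecture when all non-zero eigenvalues of the $A_i$ are equal.
\begin{proposition}
For $m\ge3$ and $g\in\mathsf{C}4$,
$$\Delta_g\ge\sum_{u<v}\Big(h_m(d_u)+d_u\int_{d_u}^{d_v}g''\big((1-\eps^2)\tau\big)\,d\tau\Big)|G_{uv}|^2 .$$
\end{proposition}
\textit{Proof.}
We follow case (c) with $\delta=\eps$, but keep the terms $x_j=-y<0$ in (\ref{eq:jensen}). For these,
$$\Phi(\beta_j-y)\ge\Phi(\eps)(y-\beta_j)_+^2\ge\eps c_\eps(y^2-2\beta_j).$$
In (\ref{eq:psi}) we use $\eps^{-1}\Psi(\eps y)\ge c_\eps(1+\eps y)y^2$ for $0\le y\le1$. Since $(1+\eps y)-\eps+\eps(1-y)=1$, it follows that
$$\trace T_\tau\chi_\tau(X_\tau)\ge c_\eps\trace E^2-\frac{2\Phi(\eps)}\tau\trace T_\tau N .$$
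Here $2c_\eps=h_m'(\tau)-h_\infty'(\tau)$ and $\trace T_\tau N=\sum_{d_u\le\tau<d_v}d_u|G_{uv}|^2$. Concavity of $\phi$ gives
$$2\Phi(\eps)\le\eps^2\phi'(0)\le-\phi(-\eps^2)=\tau\big(g''(\tau)-g''((1-\eps^2)\tau)\big).$$
Now apply Lemma \ref{lem:id}.
\qed

\section{Inequalities for the power function\label{sec:power}}
For $g(x)=x^q$ the sum over eigenvalues in (\ref{eq:main}) can be carried out. Put
$$c_{q,m}=2(m-1)\Big(\Big(\frac m{m-1}\Big)^{q-1}-1\Big).$$
\begin{corollary}\label{cor:power}
Let $A_1,\ldots,A_m\ge0$. If $0<q\le1$ or $2\le q\le3$, then
\begin{equation}\label{eq:power}
\trace\Big(\sum_iA_i\Big)^q-\sum_i\trace A_i^q\ge c_{q,m}\sum_{i<j}\trace A_i^{q/2}A_j^{q/2}.
\end{equation}
If $1\le q\le2$, the opposite inequality holds. The constant is optimal for each such $q$ and each $m$.

For $q>3$, (\ref{eq:power}) holds with $2(q-1)$ in place of $c_{q,m}$, and this is the largest constant that works for all $m$.
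\end{corollary}
\textit{Proof.}
For $x^q$ we have $h_m(t)=c_{q,m}t^q$ and $h_\infty(t)=2(q-1)t^q$. The class $\mathsf{R}$ contains $x^q$ for $0<q\le1$ and $2\le q\le3$, and it contains $-x^q$ for $1\le q\le2$. For $q>3$, $x^q$ lies in $\mathsf{C}3$. Apply Theorem \ref{th:main} and Proposition \ref{prop:simplex}.
\qed

For $m=2$ we recover Audenaert's constant $c_{q,2}=2^q-2$. At $q=3$, for instance, the optimal constant is $4+2/(m-1)$. It drops from $6$ to $5$ when a third matrix is added.

The derivative of (\ref{eq:power}) at $q=1$ is a lower bound on the Holevo quantity of an ensemble. Let $S(\rho)=-\trace\rho\log\rho$.
\begin{corollary}
For density matrices $\rho_1,\ldots,\rho_m$ and probabilities $p_1,\ldots,p_m$,
\begin{multline*}
S\Big(\sum_ip_i\rho_i\Big)-\sum_ip_iS(\rho_i)\\
\ge-\sum_ip_i\log p_i-2(m-1)\log\Big(\frac m{m-1}\Big)\sum_{i<j}\sqrt{p_ip_j}\,\trace\rho_i^{1/2}\rho_j^{1/2}.
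\end{multline*}
Equality holds for equiprobable pure states forming a regular simplex.
\end{corollary}
\textit{Proof.}
The function $-x\log x$ is operator concave, and for it $h_m(t)=-2(m-1)t\log\kappa$. Use Theorem \ref{th:main}(d) with $A_i=p_i\rho_i$, and Proposition \ref{prop:simplex}.
\qed

\section{A norm compression inequality for $m\times m$ blocks\label{sec:norm}}
We finish with an estimate for a partitioned positive semidefinite matrix in terms of the Schatten norms $\|X\|_q=(\trace|X|^q)^{1/q}$ of its blocks. The case $m=2$ is due to Audenaert \cite{ka,aud}.
\begin{theorem}
Let $M=(M_{ij})_{i,j=1}^m\ge0$ have square diagonal blocks. For $1\le q\le2$,
$$\trace M^q\le\sum_i\|M_{ii}\|_q^q+c_{q,m}\sum_{i<j}\|M_{ij}\|_q^q .$$
The opposite inequality holds for $0<q\le1$ and for $2\le q\le3$.
\end{theorem}
\textit{Proof.}
Factorise $M_{ij}=V_i^*V_j$ and put $A_i=V_iV_i^*$. Then $\trace M^q=\trace(\sum_iA_i)^q$ and $\|M_{ij}\|_q^q=\trace(A_i^{1/2}A_jA_i^{1/2})^{q/2}$. By the Araki--Lieb--Thirring inequality \cite{araki}, the last quantity is at least $\trace A_i^{q/2}A_j^{q/2}$ for $0<q\le2$, and at most that for $q\ge2$. Since $c_{q,m}$ has the sign of $q-1$, the result follows from Corollary \ref{cor:power}.
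\qed

For $1\le q\le2$ we have $c_{q,m}\le2(q-1)$, so the bound is uniform in the number of blocks. For $m\ge3$ and $q\ne2$ the Araki--Lieb--Thirring step is strict on the regular simplex, and we do not claim that the constant in this last theorem is optimal.

\end{document}
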